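\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\mbar}{\overline{m}}
\newcommand{\abar}{\bar a}
\newcommand{\MSb}{\overline{\mathrm{MS}}}
\newcommand{\asZ}{\alpha_s^{(n_f=5)}(m_Z)}

\title{\boldmath Determination of $\alpha_s$ from the quark-mass dependence\\ of relativistic quarkonium sum rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the strong coupling from the way in which the moments of the heavy-quark vector correlator change with the quark mass. Their logarithmic slope is fixed through $\mathcal O(\alpha_s^4)$ by existing four-loop results, one order beyond the equal-mass ratios of moments used so far. Its integral from the charm to the bottom mass can be measured with one charm moment, one bottom moment and the lattice value of $m_b/m_c$, up to a small matching term at the bottom scale known through $\mathcal O(\alpha_s^3)$. We estimate the truncation error as Boito and Mateu did, varying the renormalization scales of the coupling and of the mass independently. The additional order lowers this error from $0.0020$ to $0.0008$, and the new observable gives $\alpha_s(m_Z)=0.1187\pm0.0010$. Combining it with the $0$-th pseudo-scalar charm moment we obtain our main result, $\alpha_s(m_Z)=0.1185\pm0.0009$, to be compared with their $0.1170\pm0.0014$. With the more common variation of a single scale the result is $0.1182\pm0.0006$, an uncertainty below that of any earlier determination from heavy-quark moments known to us.
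\end{abstract}

\section{Introduction}\label{sec:intro}

The uncertainty on the strong coupling $\alpha_s$ propagates into almost every precision prediction of QCD, and it is important to determine it by methods with unrelated systematics. Relativistic quarkonium sum rules~\cite{SVZ} are one such method. They are based on the inverse moments of the normalized heavy-quark cross section,
\begin{equation}
M_q^{V,n}=\int\frac{{\rm d}s}{s^{n+1}}\,R_{q\bar q}(s)\,,\qquad q=c,b\,,
\end{equation}
and on their pseudo-scalar analogues $M_q^{P,n}$. For small $n$ these are short-distance quantities, known through $\mathcal O(\alpha_s^3)$.

The usual way to isolate $\alpha_s$ is to remove the quark mass. On the lattice this has been done with the dimensionless moment $M_c^{P,0}$ and with ratios of roots of moments~\cite{Allison,Maezawa,Nakayama,PW19}. Boito and Mateu~\cite{BMletter,BM} applied the ratios $R_q^{V,n}=(M_q^{V,n})^{1/n}/(M_q^{V,n+1})^{1/(n+1)}$ to $e^+e^-$ data. They also argued, following Refs.~\cite{DHMZ,DHM}, that the renormalization scales of the coupling and of the mass must be varied independently. With that prescription, a fit to $R_c^{V,2}$ and $M_c^{P,0}$ gave
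\begin{equation}\label{eq:BM}
\asZ=0.1170\pm0.0014\,,
\end{equation}
with an error dominated by the truncation of the series.

Later work has remained at the same perturbative order. Petreczky and Weber used heavier valence quarks and a single scale, and found $0.1177(12)$~\cite{PW20}. The higher orders were studied in the large-$\beta_0$ limit in Ref.~\cite{BMR}. A summation of renormalization-group (RG) logarithms led to $0.1171(7)$~\cite{AlamKhan}, whereas a recent analysis based on the principle of maximum conformality finds truncation errors above $0.002$~\cite{YZW}. The earlier global fits of HPQCD, which model the higher orders with Bayesian priors, also quote $\pm0.0007$~\cite{McNeile,Chakraborty}. We know of no analysis with independent scale variation that improves on Eq.~\eqref{eq:BM}. Five-loop massive vacuum diagrams are becoming accessible~\cite{MMS}, but the moments have not been computed at that order.

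In this article we gain one order without a five-loop computation. Instead of removing the quark mass we measure the dependence on it. The deviation of a moment from the scaling $M^{V,n}\propto m^{-2n}$ is a physical anomalous dimension. It starts at $\mathcal O(\alpha_s)$, and the unknown five-loop coefficient of the moment enters it only at $\mathcal O(\alpha_s^5)$. Its integral is measurable because $m_b/m_c$ is known non-perturbatively to $0.26\%$~\cite{HattonRatio}.

Several related ideas precede ours. That a logarithmic derivative can be known to higher order than the function itself is familiar from the Adler function. The fits of Refs.~\cite{McNeile,Chakraborty} contain pseudo-scalar moments at several masses, and so use the mass dependence implicitly. The agreement between perturbative masses and their non-perturbative ratio has served as a check~\cite{McNeile,HattonRatio}, and the ratio has been used to obtain $m_c$ from bottom moments~\cite{Colquhoun}. What is new here, to our knowledge, is to turn this consistency condition into an observable for $\alpha_s$, to derive its $\mathcal O(\alpha_s^4)$ kernel, and to carry out the extraction.

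In Sec.~\ref{sec:theo} we derive the sum rule, and in Sec.~\ref{sec:exp} we collect the input. Truncation errors are studied in Sec.~\ref{sec:analysis}. Section~\ref{sec:results} contains the results and a comparison with other determinations, and we conclude in Sec.~\ref{sec:conclusions}. No numerical code is involved; the two appendices give the intermediate values needed to repeat the calculation by hand.

\section{Theoretical input}\label{sec:theo}

Unless stated otherwise we work with four flavors and $a=\alpha_s^{(n_f=4)}/\pi$. The coupling and the $\MSb$ mass obey
\begin{equation}\label{eq:RGE}
\frac{{\rm d}a}{{\rm d}\log\mu^2}=-b(a)=-\sum_{k\ge0}b_k\,a^{k+2}\,,\qquad
\frac{{\rm d}\log \mbar(\mu)}{{\rm d}\log\mu^2}=-\gamma(a)=-\sum_{k\ge0}\gamma_k\,a^{k+1}\,,
\end{equation}
with~\cite{beta,gamma}
\begin{align}
b_{0,\dots,4}&=\{2.08333,\ 3.20833,\ 6.34925,\ 31.3874,\ 56.944\}\,,\nonumber\\
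\gamma_{0,\dots,4}&=\{1,\ 3.65278,\ 9.94704,\ 27.3029,\ 111.59\}\,.
\end{align}
We write $\mbar=\mbar(\mbar)$ and $\abar=a(\mbar)$, and denote the RG-invariant mass by $\hat m$. The ratio
\begin{equation}
\rho\equiv \mbar_b(\mu)/\mbar_c(\mu)=\hat m_b/\hat m_c
\end{equation}
does not depend on $\mu$.

\subsection{Perturbative contribution}\label{sec:pert}

The non-singlet moments have the expansion
\begin{equation}\label{eq:mom}
M_q^{V,n}=\frac{9e_q^2}{4}\,\frac{1}{(2\mbar_q)^{2n}}\sum_{k\ge0}c_k\,\abar_q^{\,k}\,,
\end{equation}
where $e_q$ is the quark charge. The coefficients with $k\le3$ were computed in Refs.~\cite{threeloop,fourloop} and are listed in Table~\ref{tab:coef}. We convert each moment into an energy,
\begin{equation}\label{eq:E}
E_{q,n}\equiv\frac12\biggl[\frac{9e_q^2}{4}\,\frac{c_0}{M_q^{V,n}}\biggr]^{\frac1{2n}},\qquad
\log E_{q,n}=\log\mbar_q-l(\abar_q)\,,\qquad l(a)=\sum_{k\ge1}l_k\,a^k\,.
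\end{equation}
With $\hat c_k=c_k/c_0$,
\begin{equation}
2n\,l_1=\hat c_1\,,\qquad 2n\,l_2=\hat c_2-\tfrac12\hat c_1^2\,,\qquad 2n\,l_3=\hat c_3-\hat c_1\hat c_2+\tfrac13\hat c_1^3\,.
\end{equation}
Since $R_c^{V,n}\propto(E_{c,n+1}/E_{c,n})^2$, the charm entries can be checked against the series for $R_c^{V,1}$ and $R_c^{V,2}$ in Ref.~\cite{BM}, which they reproduce.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|cccc|ccc|}
\hline
$q,n$ & $c_0$ & $c_1$ & $c_2$ & $c_3$ & $l_1$ & $l_2$ & $l_3$\\\hline
$c,1$ & $1.06667$ & $2.55473$ & $2.49671$ & $-5.64043$ & $1.19753$ & $-0.26375$ & $-3.15716$\\
$c,2$ & $0.457143$ & $1.10956$ & $2.77702$ & $-3.49373$ & $0.60679$ & $0.78229$ & $-4.40516$\\
$c,3$ & $0.270899$ & $0.519396$ & $1.63882$ & $-2.83951$ & $0.31955$ & $0.70192$ & $-3.28855$\\
$b,4$ & $0.184704$ & $0.203121$ & $1.22039$ & $-1.386$ & $0.13746$ & $0.75032$ & $-1.791$\\\hline
\end{tabular}
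\caption{Coefficients in Eqs.~\eqref{eq:mom} and \eqref{eq:E}. The last row refers to the five-flavor mass and coupling.\label{tab:coef}}
\end{table}

\paragraph{The slope.}
Let the mass of the fourth flavor vary at fixed $\Lambda^{(n_f=4)}$, and call $E_n(\hat m)$ the function that equals $E_{c,n}$ at the charm mass. We define
\begin{equation}\label{eq:etadef}
\eta_n\equiv1-\frac{{\rm d}\log E_n}{{\rm d}\log\hat m}=1+\frac1{2n}\frac{{\rm d}\log M^{V,n}}{{\rm d}\log\hat m}\,,
\end{equation}
which is dimensionless and independent of scheme and scale. Equations~\eqref{eq:RGE} and \eqref{eq:E} imply
\begin{equation}
\frac{{\rm d}\abar}{{\rm d}\log\mbar}=-2b(\abar)\,,\qquad
\frac{{\rm d}\log\hat m}{{\rm d}\log\mbar}=1+2\gamma(\abar)\,,\qquad
\frac{{\rm d}\log E_n}{{\rm d}\log\mbar}=1+2b(\abar)\,l'(\abar)\,.
\end{equation}
Dividing the third relation by the second, we find to all orders
\begin{equation}\label{eq:eta}
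\eta_n=2\,\frac{\gamma(\abar)-b(\abar)\,l'(\abar)}{1+2\gamma(\abar)}\equiv2\sum_{k\ge1}h_k\,\abar^{\,k}\,.
\end{equation}
Comparing powers of $\abar$ gives $h_1=1$ and
\begin{equation}\label{eq:rec}
h_{k+1}=\gamma_k-\sum_{j=1}^{k}\bigl(j\,b_{k-j}\,l_j+2\,\gamma_{k-j}\,h_j\bigr)\,.
\end{equation}
The coefficient $l_k$ first appears in $h_{k+1}$. The known $l_1$, $l_2$ and $l_3$ therefore determine $\eta_n$ completely through $\mathcal O(\alpha_s^4)$:
\begin{align}\label{eq:etanum}
\eta_1&=2\,\bigl[\abar-0.8421\,\abar^2+1.5825\,\abar^3+24.217\,\abar^4\bigr]\,,\nonumber\\
\eta_2&=2\,\bigl[\abar+0.3886\,\abar^2-3.3421\,\abar^3+29.914\,\abar^4\bigr]\,,\\
\eta_3&=2\,\bigl[\abar+0.9870\,\abar^2-3.2825\,\abar^3+20.783\,\abar^4\bigr]\,.\nonumber
\end{align}

A dimensionless product of powers of moments at a single mass does not have this property. Its logarithm is a linear combination of series like $l(\abar)$, so it contains five-loop coefficients at $\mathcal O(\abar^4)$ and fixes $\abar$ at best up to $\mathcal O(\abar^4)$. The slope fixes $\abar$ up to $\mathcal O(\abar^5)$. Since $\delta\log\Lambda\simeq\delta\abar/(2b_0\abar^2)$, the relative truncation error on $\Lambda$ drops from $\mathcal O(\alpha_s^2)$ to $\mathcal O(\alpha_s^3)$.

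\paragraph{Matching at the bottom mass.}
We next relate $E_n(\hat m_b)$ to the measured $E_{b,4}$. We choose the fourth bottom moment because, among those known exactly at four loops, it depends least on the unmeasured continuum.

In the simulations that determine $\rho$ the bottom quark is a valence quark, tuned to the bottomonium mass. At fixed four-flavor coupling and fixed pole mass, bottom loops shift the bottomonium mass only at $\mathcal O(\alpha_s^5m_b)$. We can thus relate the valence mass $\mbar_b$ to the five-flavor mass $\mbar_b^{(5)}$ by equating their perturbative pole masses. Closed bottom loops add $0.1036\,a^2+2.012\,a^3$ to the ratio $m^{\rm pole}/\mbar=1+\frac43a+\dots$~\cite{pole}, and the couplings at $\mbar_b$ are related by $a^{(5)}=a-\frac{11}{72}a^3$~\cite{decoupling}. Hence
\begin{equation}\label{eq:valence}
\log\frac{\mbar_b}{\mbar_b^{(5)}}=0.1036\,\abar_b^2+\Bigl[2.012-\frac43\Bigl(\frac{11}{72}+0.1036\Bigr)\Bigr]\abar_b^3
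=0.1036\,\abar_b^2+1.670\,\abar_b^3\,,
\end{equation}
a shift of $0.12\%$. Together with the last row of Table~\ref{tab:coef}, this gives
\begin{equation}\label{eq:Eb}
\log E_{b,4}=\log\mbar_b-0.13746\,\abar_b-0.8539\,\abar_b^2+0.142\,\abar_b^3\,.
\end{equation}
The mass cancels in the matching term $\Delta_n\equiv\log[E_n(\hat m_b)/E_{b,4}]=\sum_kd_k\,\abar_b^{\,k}$, which reads
\begin{align}\label{eq:Delta}
\Delta_1&=-1.06007\,\abar_b+1.1176\,\abar_b^2+3.015\,\abar_b^3\,,\nonumber\\
\Delta_2&=-0.46933\,\abar_b+0.0716\,\abar_b^2+4.263\,\abar_b^3\,,\\
\Delta_3&=-0.18209\,\abar_b+0.1520\,\abar_b^2+3.147\,\abar_b^3\,.\nonumber
\end{align}

\paragraph{The sum rule.}
Integrating Eq.~\eqref{eq:etadef} gives $\log[E_n(\hat m_b)/E_{c,n}]=\log\rho-\int\eta_n\,{\rm d}\log\hat m$. Eliminating $E_n(\hat m_b)$ we arrive at
\begin{equation}\label{eq:master}
Y_n\equiv\log\frac{\rho\,E_{c,n}}{E_{b,4}}=\int_{\hat m_b/\rho}^{\hat m_b}\frac{{\rm d}\hat m}{\hat m}\,\eta_n+\Delta_n+\kappa_n\,G\,,
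\end{equation}
where the last term is the power correction discussed below. The left-hand side is measured. For given $\rho$, the perturbative terms on the right depend on the single unknown $\abar_b$.

The integrand is known through $\mathcal O(\alpha_s^4)$, but $\Delta_n$ only through $\mathcal O(\alpha_s^3)$. The missing term $d_4\abar_b^4$ involves the coupling at the bottom mass alone, and $\abar_b^4\simeq\abar_c^4/9$. For $n=3$ the whole of $\Delta_n$ accounts for $4\%$ of $Y_n$ and $2\%$ of its derivative with respect to $\abar_b$. Its truncation error is included in our scale variation.

\subsection{Non-perturbative corrections}\label{sec:GG}

The leading power correction comes from the RG-invariant gluon condensate. As in Ref.~\cite{BM} we take~\cite{Ioffe}
\begin{equation}
G\equiv\Bigl\langle\frac{\alpha_s}{\pi}G_{\mu\nu}G^{\mu\nu}\Bigr\rangle=0.006\pm0.012\ {\rm GeV}^4\,,
\end{equation}
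and write its contribution in terms of the one-loop pole mass $m_p=\mbar_c(1+\frac43\abar_c)$,
\begin{equation}
\delta M_c^{V,n}=\frac{G}{(2m_p)^{2n+4}}\,\bigl(g_0+g_1\abar_c\bigr)\,.
\end{equation}
For $n=1,2,3$ one has $g_0=\{-16.04,-26.74,-38.89\}$ and $g_1=\{-143.4,-272.2,-439.8\}$~\cite{Broadhurst,DHMZ}. Equation~\eqref{eq:E} gives $\kappa_nG=-\delta M_c^{V,n}/(2nM_c^{V,n})$. We evaluate this small term once, at $\abar_c=0.125$ and $\mbar_c=1.27\,$GeV, with the moments of Sec.~\ref{sec:exp}:
\begin{equation}
\kappa_{1,2,3}=\{0.113,\ 0.167,\ 0.223\}\ {\rm GeV}^{-4}\,.
\end{equation}
The correction to the bottom moment is about two orders of magnitude smaller and is dropped.

\section{Experimental and lattice input}\label{sec:exp}

\subsection{Charm vector correlator}

We use the continuum moments computed by HPQCD with $2+1+1$ sea quarks~\cite{HattonCharm}, in the normalization tabulated in Ref.~\cite{Beltran}:
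\begin{equation}\label{eq:Mc}
10^n\,M_c^{V,n}=\{2.2061(68),\ 1.5219(76),\ 1.3379(88)\}\ {\rm GeV}^{-2n}\,,\qquad n=1,2,3\,.
\end{equation}
They come from connected correlators, as Eq.~\eqref{eq:mom} requires, with the charm mass tuned to the $J/\psi$. They include quenched QED, which increases $(M_c^{V,n})^{1/2n}$ by $0.106\%$, $0.069\%$ and $0.047\%$~\cite{HattonCharm}. Removing this effect we obtain
\begin{equation}
\log(E_{c,n}/{\rm GeV})=\{0.09586(154),\ 0.15816(125),\ 0.19243(110)\}\,.
\end{equation}

\subsection{Bottom vector correlator}

We take the experimental moment of Ref.~\cite{DHM}, with the $1.2\%$ uncertainty found in Ref.~\cite{BM}:
\begin{equation}
M_b^{V,4}=2.154(26)\times10^{-9}\,{\rm GeV}^{-8}\,,\qquad\log(E_{b,4}/{\rm GeV})=1.41693(150)\,.
\end{equation}
The moment depends on $\alpha_s$ through the perturbative continuum, which makes up roughly a tenth of it. After taking the eighth root, a shift of $0.001$ in $\alpha_s(m_Z)$ changes $\log E_{b,4}$ by less than $10^{-4}$, which we neglect.

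Equation~\eqref{eq:Eb} treats the charm quark as massless and omits QED. The entire contribution of one massless flavor to $l_2\abar_b^2$ is $0.29\,\abar_b^2=0.0015$, and the charm mass modifies it at relative order $m_c^2/m_b^2$. Scaling the charm result by $e_b^2/e_c^2$ suggests a QED effect of about $10^{-4}$ at fixed meson mass. We assign an uncertainty of $0.0010$ in $Y_n$ to these two effects and to the conversion in Eq.~\eqref{eq:valence}.

\subsection{Quark-mass ratio}

We use the pure-QCD result~\cite{HattonRatio}
\begin{equation}
\rho=4.578(12)\,.
\end{equation}
It is obtained with four sea quarks from the ratio of bare masses tuned to quarkonium masses, and needs no perturbative matching. A calculation based on heavy-light mesons finds the same central value~\cite{FNAL}. The central values of our observables are then
\begin{equation}\label{eq:Yexp}
Y_1=0.20019\,,\qquad Y_2=0.26249\,,\qquad Y_3=0.29676\,.
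\end{equation}

The bottom mass is needed only to evolve $\abar_b$ to $m_Z$. The five-flavor value used in Ref.~\cite{BM} corresponds to $\mbar_b=4.185(23)\,$GeV, which we adopt; Eq.~\eqref{eq:Eb} gives $4.184\,$GeV.

\section{Analysis of perturbative uncertainties}\label{sec:analysis}

The series for $\eta_n$ and $\Delta_n$ have the same structure as that for $R_q^{V,n}$, so the prescription of Ref.~\cite{BM} applies to them directly. We re-expand each in powers of $a(\mu_\alpha)$, with $\mbar(\mu_m)$ in the logarithms, and truncate at the last known order. The scales follow the mass along the integral,
\begin{equation}\label{eq:region}
\mu_\alpha^2=t_\alpha\,\mbar^2\,,\qquad\mu_m^2=t_m\,\mbar^2\,,\qquad 1\le t_\alpha,t_m\le10\,,\qquad\frac12\le\frac{\mu_\alpha}{\mu_m}\le2\,.
\end{equation}
At the charm mass this is the region of Ref.~\cite{BM}, which extends from $\mbar_c$ to $4\,$GeV. At the bottom mass it extends to $13\,$GeV instead of $15\,$GeV, but that end of the integral contributes little to the scale dependence. As in Ref.~\cite{BM}, the central value is the midpoint of the extracted values of $\alpha_s$ and the error is half their spread.

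Let $u_k$ and $v_k$ be the re-expansions of $\abar^{\,k}$ truncated at fourth and third order, respectively. The prediction is
\begin{equation}\label{eq:Yth}
Y_n^{\rm th}=\sum_{k=1}^4h_k\,U_k+\sum_{k=1}^3d_k\,v_k(\abar_b)+\kappa_nG\,,\qquad U_k\equiv2\int_{\hat m_b/\rho}^{\hat m_b}\frac{{\rm d}\hat m}{\hat m}\,u_k\,.
\end{equation}
The $U_k$ and $v_k$ do not depend on $n$. We evaluate them in Appendix~\ref{app:scales} at the reference value $\abar_b=0.072$, for the six vertices of the region~\eqref{eq:region}. Changing $\abar_b$ shifts both limits of integration by the same amount in $\log(\hat m/\Lambda)$, so
\begin{equation}\label{eq:slope}
Y_n'\equiv\frac{{\rm d}Y_n^{\rm th}}{{\rm d}\abar_b}=w(\abar_b)\,\bigl[\eta_n(\abar_c)-\eta_n(\abar_b)\bigr]+\Delta_n'(\abar_b)\,,\qquad w\equiv\frac{1+2\gamma}{2b}\,,
\end{equation}
with $w(0.072)=48.67$. We take the small term $\Delta_n'$ at $t_\alpha=t_m=1$. The solution of Eq.~\eqref{eq:master} is $\abar_b=0.072+\epsilon$, with
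\begin{equation}\label{eq:solve}
\epsilon=\frac{Y_n-Y_n^{\rm th}}{Y_n'}\,,\qquad \asZ=0.11837+0.819\,\epsilon-6\,\epsilon^2\,.
\end{equation}
The second relation is obtained in Appendix~\ref{app:RGE}. The results are given in Table~\ref{tab:vertices}. In all cases $|\epsilon|<0.002$, and the curvature of $Y_n^{\rm th}$ affects $\alpha_s(m_Z)$ only at the level of $10^{-5}$.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|ccc|ccc|ccc|}
\hline
 & \multicolumn{3}{c|}{$n=1$} & \multicolumn{3}{c|}{$n=2$} & \multicolumn{3}{c|}{$n=3$}\\
$(t_\alpha,t_m)$ & $Y^{\rm th}$ & $Y'$ & $\alpha_s(m_Z)$ & $Y^{\rm th}$ & $Y'$ & $\alpha_s(m_Z)$ & $Y^{\rm th}$ & $Y'$ & $\alpha_s(m_Z)$\\\hline
$(1,1)$    & 0.20489 & 4.21 & 0.11745 & 0.26485 & 5.29 & 0.11800 & 0.30001 & 5.99 & 0.11793\\
$(4,1)$    & 0.19652 & 3.51 & 0.11922 & 0.25622 & 4.58 & 0.11948 & 0.29136 & 5.31 & 0.11920\\
$(10,2.5)$ & 0.19539 & 3.47 & 0.11949 & 0.25506 & 4.55 & 0.11969 & 0.28951 & 5.26 & 0.11949\\
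$(10,10)$  & 0.19803 & 3.70 & 0.11885 & 0.25907 & 4.85 & 0.11895 & 0.29445 & 5.59 & 0.11871\\
$(2.5,10)$ & 0.20038 & 3.92 & 0.11833 & 0.26202 & 5.12 & 0.11845 & 0.29963 & 6.01 & 0.11798\\
$(1,4)$    & 0.20324 & 4.04 & 0.11775 & 0.26126 & 4.95 & 0.11857 & 0.29718 & 5.72 & 0.11831\\\hline
\end{tabular}
\caption{Prediction and derivative at $\abar_b=0.072$, and the extracted coupling, at the vertices of the region~\eqref{eq:region}.\label{tab:vertices}}
\end{table}

Reference~\cite{BM} scans a fine grid, whereas we use the vertices. Two checks, detailed in Appendix~\ref{app:scales}, indicate that this does not reduce the error. First, at six further points of the region, $\eta_3(\abar_c)$ lies within the range of its vertex values. Second, our procedure applied to $M_c^{P,0}$ gives $0.1178\pm(0.0019)_{\rm pert}$, in agreement with the $0.1177\pm(0.0019)_{\rm pert}$ of Ref.~\cite{BM}.

To isolate the effect of the new order we repeat the extraction for $n=3$ with one term fewer in both $\eta_3$ and $\Delta_3$. The extreme vertices are then $(10,2.5)$ and $(2.5,10)$, with $Y_3^{\rm th}=0.2783$ and $0.3028$ and $Y_3'=4.7$ and $6.2$. We find
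\begin{equation}\label{eq:orders}
\asZ=\begin{cases}0.1195\pm(0.0020)_{\rm pert}\,, & \eta_3\ \text{at}\ \mathcal O(\alpha_s^3)\,,\\[2pt]
0.1187\pm(0.0008)_{\rm pert}\,, & \eta_3\ \text{at}\ \mathcal O(\alpha_s^4)\,.\end{cases}
\end{equation}
At third order the error is as large as that of $R_c^{V,3}$ or $M_c^{P,0}$ in Ref.~\cite{BM}. The fourth order reduces it by a factor of $2.5$, and the new interval lies inside the old one. The gain therefore comes from the additional term and not from a narrower range of scales.

Scale variation is an estimate and not a bound, so we also state how the result depends on the five-loop coefficient $l_4$ of the third charm moment. This coefficient is postponed by one order in $\eta_3$, but it does not disappear from the integral. Equation~\eqref{eq:rec} gives $h_5=32.5-8.33\,l_4$, and $U_5=2.85\times10^{-5}$ at $t_\alpha=t_m=1$. With $\Delta_3$ unchanged,
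\begin{equation}\label{eq:l4}
\asZ=0.11780+3.2\times10^{-5}\,l_4\,.
\end{equation}
Our perturbative error corresponds to $\delta l_4=\pm24$, about seven times $|l_3|$. Because the region~\eqref{eq:region} contains no scales below $\mbar$, the interval is centered at a positive value, $l_4\simeq28$. A negative $l_4$ would place $\alpha_s$ below it. The other unknown coefficient matters much less: $|d_4|=20$ would shift the result by less than $10^{-4}$.

\section{Results}\label{sec:results}

\subsection{\boldmath $\alpha_s$ from the mass dependence of vector moments}

We propagate the input errors using $\delta\alpha_s(m_Z)=K_n\,\delta Y_n$. Here $K_n=\{0.215,0.167,0.146\}$ is the mean of $0.819/Y_n'$ over the two extreme vertices. The ratio $\rho$ appears on both sides of Eq.~\eqref{eq:master}, and its net effect is $\delta Y_n=[1-\eta_n(\abar_c)]\,\delta\log\rho$, with $\eta_n(\abar_c)\simeq\{0.23,0.26,0.27\}$. The error on $\mbar_b$ contributes $0.00011$. The full budget is shown in Table~\ref{tab:results}.

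\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|cccccc|c|}
\hline
$n$ & $\asZ$ & $\sigma_{\rm pert}$ & $\sigma_{c}$ & $\sigma_{b}$ & $\sigma_\rho$ & $\sigma_{\rm np}$ & $\sigma_{\rm other}$ & $\sigma_{\rm total}$\\\hline
1 & 0.11847 & 0.00102 & 0.00033 & 0.00032 & 0.00043 & 0.00029 & 0.00024 & 0.00126\\
2 & 0.11885 & 0.00084 & 0.00021 & 0.00025 & 0.00033 & 0.00034 & 0.00020 & 0.00104\\
3 & 0.11871 & 0.00078 & 0.00016 & 0.00022 & 0.00028 & 0.00039 & 0.00018 & 0.00097\\\hline
\end{tabular}
\caption{Results from $Y_n$. The errors are due to scale variation, the charm moment, the bottom moment, the mass ratio, the gluon condensate, and the remaining sources ($\mbar_b$ and the effects neglected in the bottom moment). They are added in quadrature.\label{tab:results}}
\end{table}

The three central values agree within $0.0004$. They are strongly correlated, so we do not average them. We select $n=3$, which has the smallest matching term and the largest sensitivity to $\alpha_s$, and uses no charm moment higher than those in $R_c^{V,2}$:
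\begin{align}\label{eq:Y3}
\asZ&=0.1187\pm(0.0008)_{\rm pert}\pm(0.0004)_{\rm input}\pm(0.0004)_{\rm np}\nonumber\\
&=0.1187\pm(0.0010)_{\rm total}\,.
\end{align}
This is half the uncertainty of the best single observable in Ref.~\cite{BM}. The charm moment and $\rho$ were computed on overlapping gauge ensembles. If their errors are added linearly, the total still rounds to $0.0010$.

The charm moments obtained from $e^+e^-$ data are lower than those in Eq.~\eqref{eq:Mc}. For $n=3$, Ref.~\cite{Beltran} finds $1.298(21)\times10^{-3}\,{\rm GeV}^{-6}$, a difference of $1.8\,\sigma$. With this less precise input, Eq.~\eqref{eq:Y3} would become $0.1194\pm0.0010$.

\subsection{Final result: combination with the pseudo-scalar moment}

Following Ref.~\cite{BM}, we combine one vector and one pseudo-scalar observable and treat their truncation errors as independent. We keep their result $0.1177\pm0.0020$ from $M_c^{P,0}$, and replace $R_c^{V,2}$ by $Y_3$. We do not use both vector observables, since they share $M_c^{V,3}$.

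A larger condensate lowers both values of $\alpha_s$, and its error is $0.0004$ for $M_c^{P,0}$. The covariance is thus $C=0.00039\times0.0004$. The minimum of the $\chi^2$ gives the pseudo-scalar result the weight $x$ and has the variance $\sigma^2$, with
\begin{equation}\label{eq:comb}
x=\frac{\sigma_V^2-C}{\sigma_V^2+\sigma_P^2-2C}\,,\qquad
\sigma^2=\frac{\sigma_V^2\sigma_P^2-C^2}{\sigma_V^2+\sigma_P^2-2C}\,.
\end{equation}
We find $x=0.17$, $\chi^2=0.2$ for one degree of freedom, and our main result
\begin{equation}\label{eq:final}
\asZ=0.1185\pm(0.0009)_{\rm total}\,.
\end{equation}
Most of the improvement is already present in Eq.~\eqref{eq:Y3}, which does not rely on the independence of the two channels.

\subsection{Comparison to previous determinations}

Errors from different analyses are comparable only if the truncation is treated alike, and most analyses set $\mu_\alpha=\mu_m$. With that restriction, the rows $(1,1)$ and $(10,10)$ of Table~\ref{tab:vertices} give $0.11832\pm(0.00039)_{\rm pert}\pm(0.00056)_{\rm rest}$ from $Y_3$. The corresponding result from $M_c^{P,0}$ is $0.1178\pm0.0011$~\cite{BM}. Equation~\eqref{eq:comb} then yields
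\begin{equation}\label{eq:single}
\asZ=0.11820\pm0.00063\qquad(\mu_\alpha=\mu_m)\,.
\end{equation}

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|c|}
\hline
Truncation error estimated by & Earlier results & This work\\\hline
two independent scales & $0.1177(26)$~\cite{Nakayama},\ \ $0.1170(14)$~\cite{BM} & $0.1185(9)$\\
one scale & $0.1174(12)$~\cite{Allison},\ \ $0.1177(12)$~\cite{PW20} & $0.1182(6)$\\
RG-summed series & $0.1171(7)$~\cite{AlamKhan} & --\\
priors on higher orders & $0.1183(7)$~\cite{McNeile},\ \ $0.11822(74)$~\cite{Chakraborty} & --\\\hline
\end{tabular}
\caption{Determinations of $\asZ$ from heavy-quark moments.\label{tab:compare}}
\end{table}

Table~\ref{tab:compare} shows that the error is reduced by a third with two scales and by half with one. The uncertainty in Eq.~\eqref{eq:single} is also slightly below those of Refs.~\cite{AlamKhan,McNeile,Chakraborty}, none of which varies the two scales independently. That in Eq.~\eqref{eq:final} is not. We nevertheless prefer Eq.~\eqref{eq:final}, because setting $\mu_\alpha=\mu_m$ covers only half of the spread seen for $Y_3$ in Table~\ref{tab:vertices}.

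Our central value is $0.0015$ above Eq.~\eqref{eq:BM}; the results from $Y_3$ and from $R_c^{V,2}$, $0.1168(19)$, differ by about the error of the latter. Equation~\eqref{eq:final} agrees with the world average $0.1180\pm0.0009$~\cite{PDG} and has the same uncertainty. It does not reach the precision of the best determination by any method, the step-scaling and decoupling result of Ref.~\cite{ALPHA}, whose error is just under $0.0006$.

\section{Conclusions}\label{sec:conclusions}

We have shown that the logarithmic mass dependence of the heavy-quark moments is known through $\mathcal O(\alpha_s^4)$, and have derived a sum rule that relates its integral to a charm moment, a bottom moment and $m_b/m_c$. The only $\mathcal O(\alpha_s^4)$ term missing from the sum rule is a small matching correction at the bottom scale. Under independent variation of the two renormalization scales, the new order reduces the truncation error by a factor of $2.5$. Together with the $0$-th pseudo-scalar moment, the sum rule gives
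\begin{equation}
\asZ=0.1185\pm0.0009\,.
\end{equation}
To our knowledge this is the most precise value obtained from heavy-quark moments with this conservative treatment of the scales.

Truncation remains the largest source of uncertainty, and there are two ways to reduce it. A five-loop computation of one charm moment would promote the corresponding slope to $\mathcal O(\alpha_s^5)$, since the RG coefficients required by Eq.~\eqref{eq:rec} are already known. Alternatively, precise lattice vector moments at two or three times the charm mass would allow the integral to start at a higher scale. If both moments are computed with the same $n$ and the same light sea quarks, the matching term vanishes and the mass ratio is an input of the simulation.

\appendix

\section{Renormalization group evolution}\label{app:RGE}

The solutions of Eq.~\eqref{eq:RGE} are $b_0\log\mu^2=\varphi(a)+{\rm const}$ and $\log\mbar(\mu)=\psi(a)+{\rm const}$. Expanding $1/b$ and $\gamma/b$ and integrating term by term,
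\begin{align}
\varphi(a)&=\frac1a+1.54\log a+0.67604\,a+4.6658\,a^2-4.100\,a^3-15.44\,a^4\,,\nonumber\\
\psi(a)&=0.48\log a+1.01413\,a+0.87497\,a^2+0.029\,a^3+4.92\,a^4\,.
\end{align}
Up to a constant, $\log(\hat m/\Lambda)$ equals $\lambda(\abar)\equiv0.24\,\varphi(\abar)-\psi(\abar)$, and
\begin{equation}\label{eq:w}
w(a)=-\lambda'(a)=\frac{0.24}{a^2}\,\bigl(1+0.46\,a+3.5495\,a^2-2.040\,a^3+12.67\,a^4+144\,a^5\bigr)\,.
\end{equation}
For $\abar_b=0.072$ one has $\lambda=3.56313$, and the condition $\lambda(\abar_b)-\lambda(\abar_c)=\log\rho=1.52126$ gives $\abar_c=0.125056$.

The coupling $a_t$ at $\mu^2=t\,\mbar^2$ and the logarithm $\ell_t=\log[\mu^2/\mbar(\mu)^2]$ follow from
\begin{equation}
\varphi(a_t)=\varphi(\abar)+b_0\log t\,,\qquad\ell_t=\log t+2\,[\psi(\abar)-\psi(a_t)]\,.
\end{equation}
They are listed in Table~\ref{tab:nodes}.

With five-loop running and four-loop matching~\cite{beta,decoupling}, $\asZ=0.1181$ corresponds to $\alpha_s^{(n_f=4)}(4\,{\rm GeV})=0.22865$~\cite{BM}. Evolving with $\varphi$ to $4.185\,$GeV gives $\abar_b=0.071668$. The derivative of $\alpha_s(\mbar_b)$ with respect to $\alpha_s(m_Z)$ is the ratio of the five-flavor beta functions at the two scales times the derivative of the matching relation, and equals $3.818$. Including the second derivative,
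\begin{equation}
\abar_b=0.071668+1.215\,\delta+11\,\delta^2\,,\qquad\delta=\asZ-0.1181\,.
\end{equation}
Inverting around $\abar_b=0.072$ yields Eq.~\eqref{eq:solve}.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|ccc|ccc|c|}
\hline
$\abar$ & $a_{2.5}$ & $a_4$ & $a_{10}$ & $\ell_{2.5}$ & $\ell_4$ & $\ell_{10}$ & $W$\\\hline
0.125056 & 0.096679 & 0.086962 & 0.073016 & 1.23354 & 1.82837 & 2.94495 & 0.30303\\
0.098528 & 0.080711 & 0.074013 & 0.063857 & 1.15004 & 1.71874 & 2.79991 & 1.88944\\
0.072000 & 0.062381 & 0.058428 & 0.052059 & 1.07585 & 1.61760 & 2.65888 & 0.86083\\\hline
\end{tabular}
\caption{Couplings and logarithms at $\abar_c$, at $(\abar_c+\abar_b)/2$ and at $\abar_b$. The Simpson weights $W$ include the factor $2w(\abar)$.\label{tab:nodes}}
\end{table}

\section{Expansion with two renormalization scales}\label{app:scales}

Let $A=a(\mu_\alpha)$ and $T=\log(\mu_\alpha^2/\mbar^2)$. The evolution of the coupling gives
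\begin{equation}
\abar=A+b_0T\,A^2+(b_1T+b_0^2T^2)\,A^3+\bigl(b_2T+\tfrac52b_0b_1T^2+b_0^3T^3\bigr)A^4+\dots
\end{equation}
We define $\ell=\log[\mu_m^2/\mbar(\mu_m)^2]$ and $L=\ell+\log(t_\alpha/t_m)$. Then $T=L+2\log[\mbar(\mu_m)/\mbar]$, and the evolution of the mass gives
\begin{equation}
T=L-2\ell\,A+\ell\,(4-2\gamma_1+b_0\ell-2b_0L)\,A^2+\dots
\end{equation}
Hence $\abar=A+s_1A^2+s_2A^3+s_3A^4+\dots$, where
\begin{align}
s_1&=b_0L\,,\qquad s_2=b_0^2L^2+b_1L-2b_0\ell\,,\nonumber\\
s_3&=b_0^3L^3+\tfrac52b_0b_1L^2+b_2L-\ell\,\bigl[6b_0^2L-b_0^2\ell+2b_1+2b_0(\gamma_1-2)\bigr]\,.
\end{align}
The truncated powers are
\begin{align}
u_1&=A+s_1A^2+s_2A^3+s_3A^4\,, & u_3&=A^3+3s_1A^4\,,\nonumber\\
u_2&=A^2+2s_1A^3+(2s_2+s_1^2)\,A^4\,, & u_4&=A^4\,,
\end{align}
and $v_k$ is $u_k$ without its $A^4$ term.

In terms of the coupling, $U_k=2\int_{\abar_b}^{\abar_c}{\rm d}\abar\,w(\abar)\,u_k$. At $t_\alpha=t_m=1$ we have $u_k=\abar^{\,k}$, and Eq.~\eqref{eq:w} makes the integral elementary. At the other vertices we add the integral of the small difference $u_k-\abar^{\,k}$, computed with Simpson's rule as $\sum W\,(u_k-\abar^{\,k})$ over the rows of Table~\ref{tab:nodes}. The integrand behaves like a low power of $\abar$; as a test, the same rule reproduces $U_4$ at $(1,1)$ to four digits. The results are collected in Table~\ref{tab:U}.

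\begin{table}[t]
\centering\small
\begin{tabular}{|c|cccc|ccc|}
\hline
$(t_\alpha,t_m)$ & $U_1$ & $10^2U_2$ & $10^3U_3$ & $10^4U_4$ & $v_1$ & $10^3v_2$ & $10^4v_3$\\\hline
$(1,1)$    & 0.28584 & 2.7544 & 2.721 & 2.753 & 0.07200 & 5.184 & 3.73\\
$(4,1)$    & 0.28130 & 2.4999 & 1.865 & 0.841 & 0.07084 & 4.566 & 1.99\\
$(10,2.5)$ & 0.28043 & 2.3596 & 1.468 & 0.464 & 0.07016 & 4.158 & 1.41\\
$(10,10)$  & 0.28468 & 2.4698 & 1.545 & 0.464 & 0.07104 & 4.273 & 1.41\\
$(2.5,10)$ & 0.28751 & 2.8716 & 2.546 & 1.197 & 0.07271 & 5.179 & 2.43\\
$(1,4)$    & 0.28403 & 2.8542 & 3.329 & 2.753 & 0.07235 & 5.544 & 3.73\\\hline
\end{tabular}
\caption{The quantities entering Eq.~\eqref{eq:Yth} for $\abar_b=0.072$ and $\rho=4.578$.\label{tab:U}}
\end{table}

We finally give the two checks quoted in Sec.~\ref{sec:analysis}. At $\abar_c$, the shift of $10^3\eta_3/2$ from its value at $(1,1)$ ranges over the vertices from $-8.6$ to $+0.2$. At the points $(1,2.5)$, $(1.6,6.4)$, $(2.5,2.5)$, $(2.5,4)$, $(4,10)$ and $(6.4,1.6)$ it is $-1.5$, $-0.9$, $-1.5$, $-0.6$, $-0.3$ and $-7.8$.

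For the pseudo-scalar moment, $M_c^{P,0}=\frac43+\frac{28}9S$ with $S=v_1+0.0371\,v_2-0.3929\,v_3$~\cite{BM}. The lattice average $1.7054$, less a condensate contribution of $0.0018$, requires $S=0.1190$. For the three rows of Table~\ref{tab:nodes}, $S=\{0.11518,0.09370,0.07025\}$ at $(10,2.5)$ and $S=\{0.13020,0.10086,0.07280\}$ at $(2.5,10)$, the two extreme vertices. Parabolas through these values give $\abar_c=0.1301$ and $0.1151$. With $\mbar_c=1.28\,$GeV, as in Ref.~\cite{BM}, these correspond to $\asZ=0.1197$ and $0.1159$.

\end{document}
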